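# Two bounds on finite free sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n<\omega$, consistently some set mapping on the four-tuples of $\omega_n$ with finite values has no free set of size $2^{8(n+2)^24^n}$. The best previous bound was triply exponential in $n$, and double exponential growth cannot be avoided. For every $n\ge4$, consistently some set mapping on the $n$-tuples of $\omega_n$ with finite values has no free set of size $n+3$. This bound is exact, and the case $n=4$ answers a question of Gillibert and Wehrung.

&nbsp;

A *set mapping* is a function $f:[\kappa]^k\to[\kappa]^{<\mu}$ such that $f(X)$ is always disjoint from $X$. Here $k$ is a natural number and $\kappa$, $\mu$ are infinite cardinals. A set $H\subseteq\kappa$ is *free* if it is disjoint from $f(X)$ for all $X\in[H]^k$. We write $(\kappa,k,\mu)\to m$ if every such mapping has a free set of size $m$.

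By the theorem of Kuratowski and Sierpiński, $(\kappa,k,\mu)\to k+1$ is equivalent to $\kappa\ge\mu^{+k}$ (see [3]). Under GCH, Erdős and Hajnal obtained the much stronger $(\mu^{+k},k,\mu)\to\mu^+$ ([2], [3, Theorem 45.5]). With no assumption on cardinal arithmetic, $(\mu^{+k},k,\mu)\to m$ holds for all finite $m$ if $k=2$ (Hajnal and Máté [5]) or $k=3$ (Hajnal, see [3]).

Komjáth and Shelah [6] discovered that four-tuples behave differently. For regular $\mu$ and every $n$ they forced $(\mu^{+n},4,\mu)\not\to t_n$, where $t_n$ is an iterated Ramsey number of tower growth. Mohsenipour and Shelah [7] replaced $t_n$ by the least $s_n$ with $s_n\to(5)^3_{3^{n+1}}$, a triply exponential bound. In the other direction, Gillibert and Wehrung [4] proved in ZFC that for every infinite $\mu$

$$(\mu^{+n},4,\mu)\to 2^{\lfloor\frac12(16/15)^{(n+1)/4}\rfloor}\qquad(n\ge4).\tag{1}$$

Theorem 1 gives a doubly exponential upper bound, and so removes the extra exponential that separated the two estimates. The best constant in the top exponent is not determined here.

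For the least relevant cardinal, Gillibert proved in ZFC that for every infinite $\mu$

$$(\mu^{+n},n,\mu)\to n+2\qquad(n\ge1)\tag{2}$$

(see [4]). Gillibert and Wehrung asked whether $(\mu^{+4},4,\mu)\to7$ holds; this is Question 1.1 of [7]. Theorem 2 shows that it may fail, and indeed that (2) cannot be improved in ZFC for any $n\ge4$.

Both theorems hold in the same model. As in [6], we shrink the values of the mapping by one cardinal at a time. From [7] we take the idea of generating the mapping by $n+1$ functions on pairs, and the basic form of the forcing that adds them. What is new is the further structure imposed on these functions, and the two finite arguments that use it. This structure records the amalgamation in which a finite set first appears, in the spirit of the historic forcing of Baumgartner and Shelah [1] and of simplified morasses [9]. Its first consequence, Claim 1(i) below, is a relative version of the subadditivity of Todorcevic's function $\rho$ [8].

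**Notation and Definitions.** Our set theoretic notation, including that for partition relations, is that of [3]. For finite sets of ordinals $X$, $Y$ and an ordinal $z$, we abbreviate $X\cup Y$, $X\cup\{z\}$ and $X\setminus\{z\}$ to $XY$, $Xz$ and $X-z$. If $\rho$ is a function on pairs, $\rho(x,y)$ stands for $\rho(\{x,y\})$.

&nbsp;

The bound in the first theorem is $D_n=2^{8(n+2)^24^n}$.

**Theorem 1.** (GCH) *Let $\tau$ be regular, $n<\omega$ and $\kappa=\tau^{+n}$. In some cardinal preserving generic extension, GCH holds below $\tau$, $2^\tau=\kappa$ if $n>0$, and some set mapping $f:[\kappa]^4\to[\kappa]^{<\tau}$ has no free set of size $D_n$.*

**Proof.** Put $\mu_l=\tau^{+(n-l)}$ for $l\le n$. We construct functions $\rho_l:[\kappa]^2\to\mu_l$ in turn, starting with $\rho_0(x,y)=\max(x,y)$. For finite $X\subseteq\kappa$ let $d_l(X)$ be the largest value of $\rho_l$ on $[X]^2$, or $0$ if $|X|<2$. For $l\le n+1$ put $F_l(\emptyset)=\emptyset$, and for nonempty finite $X$ put

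$$F_l(X)=\{z<\kappa: d_i(Xz)=d_i(X)\text{ for all }i<l\}.$$

Thus $F_l$ depends only on $\rho_0,\dots,\rho_{l-1}$. We have $F_0(X)=\kappa$ for $X\neq\emptyset$, and $F_l(\{x\})=\{x\}$ for $l>0$.

For $1\le l\le n$, an *$l$-splitting* of a finite set $Y$ is a partition $(R,A,B)$ of $Y$, with $A,B\ne\emptyset$, such that

- (S1) a pair from $Y$ has $\rho_l$-value $d_l(Y)$ if and only if it meets both $A$ and $B$;
- (S2) $F_l(R)\cap(A\cup B)=\emptyset$ and $F_l(R\cup A)\cap B=\emptyset$;
- (S3) if $A=\{u\}$, $B=\{v\}$ and $u\in F_l(Rv)$, then $d_{l-1}(Ru)<d_{l-1}(Y)$.

We shall arrange the following for each $l\le n$.

- (a$_l$) $|F_{l+1}(X)|<\mu_l$ for every finite $X$.
- (b$_l$) If $l>0$, every finite set with at least two elements has an $l$-splitting.
- (c$_l$) If $l<n$, there is a coloring $c_l$, with values in $\mu_{l+1}$, of the finite sets with at least two elements, such that $c_l(Y)\ne c_l(Y')$ whenever $Y\ne Y'$ and $d_l(Y)=d_l(Y')=d_l(YY')$.

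These properties persist in cardinal preserving extensions. Requirements (S3) and (c$_l$) are included for the sake of Theorem 2.

Property (a$_0$) holds because $F_1(X)\subseteq\max X+1$. For (c$_0$), let $c_0$ be one-to-one on the finite sets with any given maximum.

**Claim 1.** *Suppose that (b$_i$) holds for all $i\le l$, and that $X\subseteq Y$ are finite and nonempty.*

*(i) If $z\in F_l(X)$ and $w\ne z$, then $\rho_l(z,w)\le\max(d_l(Xz),d_l(Xw))$.*

*(ii) If $z\in F_l(X)$, then $d_l(Yz)=\max(d_l(Y),d_l(Xz))$.*

*(iii) $F_i(X)\subseteq F_i(Y)$ for all $i\le l+1$.*

**Proof of Claim.** In (i) we may assume $z,w\notin X$. The case $l=0$ is clear. If $l>0$ and the inequality fails, then $\{z,w\}$ is the only pair of largest value in $Xzw$. An $l$-splitting of $Xzw$ then has $R=X$, and (S2) gives $z\notin F_l(X)$, a contradiction.

For (ii), apply (i) to each $w\in Y-z$. Part (iii) follows from (ii), used for the indices $0,\dots,l$. ∎

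Let $1\le l\le n$ and $\mu=\mu_l$. Suppose that $\rho_0,\dots,\rho_{l-1}$ have been obtained in a cardinal preserving extension with no new $\mu$-sequences of ordinals. In this model $\mu^{<\mu}=\mu$, and the values of $F_l$ have size at most $\mu$.

A condition of the forcing $P$ is a triple $(s,r,c)$, where $s\in[\kappa]^{<\mu}$, $r:[s]^2\to\mu$, and (b$_l$), (c$_l$) hold for the subsets of $s$ with $r$, $c$ in place of $\rho_l$, $c_l$. If $l=n$, omit $c$ throughout. Let $d_r$ be defined from $r$ as $d_l$ is from $\rho_l$. We put $(s',r',c')\le(s,r,c)$ if $s'\supseteq s$, $r'\supseteq r$, $c'\supseteq c$, and

$$d_{r'}(Xz)>d_r(X)\quad\text{for all finite }X\subseteq s\text{ and all }z\in F_l(X)\cap(s'\setminus s).\tag{3}$$

This relation is transitive. The union of a decreasing sequence of length less than $\mu$ is a lower bound for it, so $P$ is $<\mu$-closed.

**Claim 2.** *Let $R,A,B$ be disjoint. Two conditions with domains $R\cup A$ and $R\cup B$ are compatible if they agree on the subsets of $R$ and*

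*(α) $F_l(X)\cap(A\cup B)=\emptyset$ for all finite $X\subseteq R$;*

*(β) $F_l(X)\cap B=\emptyset$ for all finite $X\subseteq R\cup A$;*

*(γ) there are no finite $X\subseteq R$, $u\in A$, $v\in B$ with $u\in F_l(Xv)$ and $d_{l-1}(Xu)=d_{l-1}(Xv)$.*

**Proof of Claim.** Let $s=R\cup A\cup B$, and call a finite subset of $s$ *mixed* if it meets both $A$ and $B$. On the other subsets, $r$ and $c$ are given by the two conditions. Choose a nonzero $\theta<\mu$ above all these values of $r$, and give every mixed pair the value $\theta$. If $l<n$ then $|s|\le\mu_{l+1}$, and we let $c$ be one-to-one on the mixed sets.

If $Y$ is mixed, then $(Y\cap R,Y\cap A,Y\cap B)$ is an $l$-splitting of $Y$. Indeed, (S1) holds by the choice of $\theta$, and (S2) by (α) and (β). For (S3), let $Y=Xuv$ with $X\subseteq R$, $u\in A\cap F_l(Xv)$ and $v\in B$. Then $d_{l-1}(Y)=d_{l-1}(Xv)$, and this differs from $d_{l-1}(Xu)$ by (γ).

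Next, suppose that $Y\neq Y'$ have at least two elements each and $d_r(Y)=d_r(Y')=d_r(YY')$. If the common value is $\theta$, both sets are mixed. Otherwise $YY'$ lies in the domain of one of the two conditions. In either case $c(Y)\ne c(Y')$. So $(s,r,c)$ is a condition.

It remains to check (3). For the first condition it is vacuous by (β). If $X\subseteq R\cup B$ and $z\in F_l(X)\cap A$, then $X$ meets $B$ by (α), so $d_r(Xz)=\theta>d_r(X)$. ∎

**Claim 3.** *For every $x<\kappa$, the conditions with $x\in s$ are dense.*

**Proof of Claim.** If $x\notin s$, apply Claim 2 with $R=\emptyset$, $A=\{x\}$, $B=s$. Its hypotheses hold because $F_l(X)=X$ for $|X|\le1$. ∎

**Claim 4.** *$P$ has the $\mu^+$-chain condition.*

**Proof of Claim.** Consider conditions with domains $s_\xi$ for $\xi<\mu^+$. As $\mu^{<\mu}=\mu$, we may assume that:

- the $s_\xi$ form a $\Delta$-system with root $R$, and the conditions agree on the subsets of $R$;
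- the sets $B_\xi=s_\xi\setminus R$ are enumerated as $\{u_\xi^\alpha:\alpha<\delta\}$, with a common $\delta<\mu$;
- $c_{l-1}(Xu_\xi^\alpha)$ does not depend on $\xi$, for $\alpha<\delta$ and nonempty finite $X\subseteq R$.

After discarding at most $\mu$ conditions and renumbering, no $B_\xi$ meets $F_l(X)$ for any finite $X\subseteq R$. Choose $\eta\ge\mu$ such that $B_\eta$ misses $F_l(X)$ for all finite $X\subseteq\bigcup_{\xi<\mu}s_\xi$. Then (α) and (β) hold for $A=B_\xi$ and $B=B_\eta$, for every $\xi<\mu$.

Fix a finite $X\subseteq R$, a point $v\in B_\eta$ and $\alpha<\delta$. We show that $X,u_\xi^\alpha,v$ violate (γ) for at most one $\xi<\mu$. Otherwise we get distinct points $u,u'\in F_l(Xv)$ of the form $u_\xi^\alpha$ with

$$d_{l-1}(Xu)=d_{l-1}(Xu')=d_{l-1}(Xv).$$

Here $X\ne\emptyset$, since $F_l(\{v\})=\{v\}$. By Claim 1(iii), $d_{l-1}(Xvuu')=d_{l-1}(Xvu)=d_{l-1}(Xv)$. Hence $d_{l-1}(Xuu')$ has the same value. Now (c$_{l-1}$) gives $c_{l-1}(Xu)\ne c_{l-1}(Xu')$, contrary to our assumption.

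There are fewer than $\mu$ triples $X,v,\alpha$. So (γ) holds for some $\xi<\mu$, and Claim 2 applies. ∎

Thus $P$ preserves cardinals. A generic filter yields $\rho_l$ and $c_l$ satisfying (b$_l$) and (c$_l$). If $(s,r,c)$ is in the filter and $X\subseteq s$ is finite, then $F_{l+1}(X)\subseteq s$ by (3). This gives (a$_l$) and completes the construction.

No sequences of ordinals of length less than $\tau$ have been added, so GCH still holds below $\tau$. Let $n>0$. The last forcing has size $\kappa$ and the $\tau^+$-chain condition, and is applied to a model of $\kappa^\tau=\kappa$. Hence $2^\tau\le\kappa$. By (S1), $\rho_n:[\kappa]^2\to\tau$ has no monochromatic triangle, so the Erdős–Rado relation $(2^\tau)^+\to(3)^2_\tau$ gives $\kappa\le2^\tau$.

From now on we work in the final model. For $X\in[\kappa]^4$ put

$$f(X)=F_{n+1}(X)\setminus X.$$

By (a$_n$), the values of $f$ have size less than $\tau$. The rest of the proof is finite combinatorics.

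Let $Z\subseteq\kappa$ be finite, and let $g,h$ be ordinal valued functions on $Z$. Call $h$ *$l$-convex* on $Z$ if $h(z)\le\max h[Y]$ whenever $\emptyset\ne Y\subseteq Z$ and $z\in Z\cap F_l(Y)$. Say that $g$ *governs* $h$ on $Z$ if $h(y)<h(z)$ implies $g(y)<g(z)$ for $y,z\in Z$. Both properties pass to subsets of $Z$, and a $0$-convex function is constant.

The next claim reduces any number of convex functions to $n+1$ functions.

**Claim 5.** *If $h_1,\dots,h_q$ are $(n+1)$-convex on $Z$, then there are $Z'\subseteq Z$ with $|Z'|\ge3^{-(n+1)q}|Z|$ and functions $g_0,\dots,g_n$ such that each $h_j$ is governed on $Z'$ by some $g_l$.*

**Proof of Claim.** We prove the following for each $l\le n$.

> Given at most $q$ functions $h_j$ that are $(l+1)$-convex on $Z$, there are $Z'\subseteq Z$ with $|Z'|\ge3^{-q}|Z|$ and a function $g$ such that, on $Z'$, each $h_j$ is either $l$-convex or governed by $g$.

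The claim follows by applying this for $l=n,\dots,0$, each time to the functions not yet governed. Those left at the end are constant, so they are governed by any function.

For $z\in Z$ put

$$L_j(z)=\{y\in Z:h_j(y)<h_j(z)\},\qquad \gamma_j(z)=d_l(L_j(z)\cup\{z\}),$$

and let $J(z)=\{j:z\in F_l(L_j(z))\}$. Convexity gives $z\notin F_{l+1}(L_j(z))$. Therefore

$$\gamma_j(y)\le d_l(L_j(z))<\gamma_j(z)\qquad\text{for }j\in J(z)\text{ and }y\in L_j(z).\tag{4}$$

Let $J^*(z)$ consist of those $j\in J(z)$ that minimize $\gamma_j(z)$ over $J(z)$. There are at most $3^q$ possible pairs $(J(z),J^*(z))$. Choose $Z'$ of size at least $3^{-q}|Z|$ on which this pair has a constant value $(J,J^*)$.

If $J=\emptyset$, then every $h_j$ is $l$-convex on $Z'$ by Claim 1(iii), and we are done. Otherwise the $\gamma_j$ with $j\in J^*$ coincide on $Z'$. Let $g$ be their common restriction. By (4), $g$ governs $h_j$ for $j\in J^*$. Moreover,

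$$\rho_l(y,z)\le\max(g(y),g(z))\qquad\text{for distinct }y,z\in Z'.\tag{5}$$

To see this, take $j\in J^*$. If $h_j(y)\ne h_j(z)$, use the definition of $\gamma_j$. If $h_j(y)=h_j(z)$, use Claim 1(i) with $X=L_j(y)=L_j(z)$.

Suppose finally that $j\notin J^*$ and $h_j$ is not $l$-convex on $Z'$. Then $z\in F_l(Y)$ for some $z\in Z'$ and some nonempty $Y\subseteq Z'\cap L_j(z)$. By Claim 1(iii) we have $j\in J$, so $g<\gamma_j$ everywhere on $Z'$. Now (4) and (5) give $d_l(Yz)<\gamma_j(z)$. By Claim 1(ii) and (4),

$$\gamma_j(z)=\max\bigl(d_l(L_j(z)),d_l(Yz)\bigr)<\gamma_j(z),$$

a contradiction. ∎

Put $N=2^{2^n}$. The next claim is the familiar argument for shift graphs, followed by averaging.

**Claim 6.** *Let $g_0,\dots,g_n$ be ordinal valued functions on a finite set $Z$ of size $m\ge N^3$. Then there are distinct $a,b\in Z$ such that at least $m/N^3$ points $z\in Z\setminus\{a,b\}$ satisfy $g_l(z)\le\max(g_l(a),g_l(b))$ for all $l\le n$.*

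**Proof of Claim.** Take a linear order $\prec$ of $Z$ along which $g_0$ is nondecreasing. Color a pair $y\prec z$ by the set of $l\in\{1,\dots,n\}$ with $g_l(y)\le g_l(z)$. Call a triple $a\prec z\prec b$ *good* if $\{a,z\}$ and $\{z,b\}$ have the same color. A good triple satisfies the required inequalities.

Every set $S\subseteq Z$ of size $N+1$ contains a good triple. Indeed, assign to each $z\in S$ the set of colors of the pairs $y\prec z$ in $S$. Two points $z\prec b$ receive the same set. So the color of $\{z,b\}$ is also the color of some pair $a\prec z$.

Hence there are at least $\binom m3/\binom{N+1}3$ good triples. Dividing by $\binom m2$, we find $a,b$ which are the ends of at least $2(m-2)/(N^3-N)\ge m/N^3$ of them. ∎

Suppose now that $H$ is a free set of size $D_n$. For $Z\subseteq H$ and $i\le n$, say that a pair $X\in[H\setminus Z]^2$ *controls $Z$ at $i$* if

$$\rho_i(y,z)\le\max(d_i(Xy),d_i(Xz))\qquad\text{for all distinct }y,z\in Z.$$

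In that case

$$d_i(XY)=\max_{y\in Y}d_i(Xy)\qquad\text{for }\emptyset\ne Y\subseteq Z.\tag{6}$$

Let $\mathcal I(Z)$ be the family of those $I\subseteq\{0,\dots,n\}$ for which a single pair controls $Z$ at every $i\in I$. If $Z'\subseteq Z$, then $\mathcal I(Z')\supseteq\mathcal I(Z)$. Put $C=2^{(n+2)^22^{n+1}}$.

**Claim 7.** *If $Z\subseteq H$ and $|Z|\ge C$, then there is $Z'\subseteq Z$ with $|Z'|\ge|Z|/C$ and $\mathcal I(Z')\ne\mathcal I(Z)$.*

**Proof of Claim.** Let $I_j$ ($j<p$) be the maximal members of $\mathcal I(Z)$, witnessed by pairs $X_j$. They form an antichain, so $p\le2^n$. We allow $p=0$.

For $j<p$ and $i\in I_j$, the function $z\mapsto d_i(X_jz)$ is $(n+1)$-convex on $Z$. Indeed, if $z\in F_{n+1}(Y)$, then Claim 1(iii) gives $d_i(X_jz)\le d_i(X_jYz)=d_i(X_jY)$, and (6) applies.

There are at most $(n+1)2^n$ of these functions. Apply Claim 5 to them, and then Claim 6 to the governing functions. We get a pair $X=\{a,b\}\subseteq Z$ and a set $Z^*\subseteq Z\setminus X$ of size at least $3^{-(n+1)^22^n}N^{-3}|Z|$ such that

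$$d_i(X_jz)\le\max(d_i(X_ja),d_i(X_jb))\qquad(z\in Z^*,\ j<p,\ i\in I_j).\tag{7}$$

Let $z\in Z^*$ and $j<p$. The set $W_j=X_j\cup X$ has four elements and does not contain $z$. As $H$ is free, there is a least $i\le n$ with $d_i(W_jz)>d_i(W_j)$. Then $z\in F_i(W_j)$, and $i\notin I_j$ by (6) and (7). The value $d_i(W_jz)$ is attained on a pair containing $z$. So it equals $d_i(Vz)$ for some $V\in\{X_j,X\}$.

Choose $Z'\subseteq Z^*$ of size at least $(2n+2)^{-p}|Z^*|$ on which, for every $j$, these choices have constant values $i_j$ and $V_j$. Since

$$3^{(n+1)^22^n}N^3(2n+2)^{2^n}\le2^{(2(n+1)^2+3+(n+1))2^n}\le C,$$

the use of Claim 6 was legitimate, and $|Z'|\ge|Z|/C$. For distinct $y,z\in Z'$, Claim 1(i) gives

$$\rho_{i_j}(y,z)\le\max\bigl(d_{i_j}(W_jy),d_{i_j}(W_jz)\bigr)=\max\bigl(d_{i_j}(V_jy),d_{i_j}(V_jz)\bigr).$$

That is, $V_j$ controls $Z'$ at $i_j$.

If $V_j=X_j$ for some $j$, then $I_j\cup\{i_j\}$ belongs to $\mathcal I(Z')$. It does not belong to $\mathcal I(Z)$, as $I_j$ is maximal. Otherwise $X$ witnesses that $\{i_j:j<p\}\in\mathcal I(Z')$. This set is contained in no $I_j$, so it does not belong to $\mathcal I(Z)$. ∎

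As $D_n=C^{2^{n+2}}$, we can apply Claim 7 successively $2^{n+2}$ times, starting from $H$. Each step adds a member to the family. But $\{0,\dots,n\}$ has only $2^{n+1}$ subsets. This contradiction proves Theorem 1. ∎

&nbsp;

**Theorem 2.** (GCH) *Let $\tau$ be regular, $4\le n<\omega$ and $\kappa=\tau^{+n}$. In the extension constructed for Theorem 1, some set mapping $f:[\kappa]^n\to[\kappa]^{<\tau}$ has no free set of size $n+3$.*

**Proof.** We again put $f(X)=F_{n+1}(X)\setminus X$, this time for $X\in[\kappa]^n$. Suppose that $H$ is free and $|H|=n+3$. Call a subset of $H$ *large* if it has at least $n+1$ elements.

For $Y$ large and $u\in Y$, the *level* of $u$ in $Y$ is the greatest $l\le n+1$ with $u\in F_l(Y-u)$. Equivalently, it is the least $l$ with $d_l(Y-u)<d_l(Y)$, or $n+1$ if there is no such $l$. We use three facts.

- A point of level $l\le n$ lies in every pair from $Y$ of $\rho_l$-value $d_l(Y)$.
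- The level of a point cannot increase when we pass to a large subset containing it, because the $F_l$ are monotone.
- If $|Y|=n+1$, every point of $Y$ has level at most $n$, because $H$ is free.

**Claim 1.** *Let $Y$ be large and $l\le n$. Exactly one point $e_l(Y)$ has level $l$ in $Y$. If $l>0$ and $(R,A,B)$ is an $l$-splitting of $Y$, then $A=\{e_l(Y)\}$, and $e_l(Y')=e_l(Y)$ for every large $Y'\subseteq Y$ meeting both $A$ and $B$.*

**Proof of Claim.** The only point of level $0$ is $\max Y$. Let $l>0$, and let $Y'\subseteq Y$ be large and meet both $A$ and $B$. Suppose that $u$ has level $l$ in $Y'$. By (S1), either $A\cap Y'=\{u\}$ or $B\cap Y'=\{u\}$. In the second case $u\in F_l(Y'-u)\subseteq F_l(R\cup A)$, against (S2). So $A\cap Y'=\{u\}$.

Taking $Y'=Y$, we see that no level up to $n$ occurs twice in a large set. Hence all the levels $0,\dots,n$ occur in each subset of $H$ of size $n+1$.

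If $|A|\ge2$, a subset of $Y$ of size $n+1$ containing two points of $A$ and a point of $B$ would have no point of level $l$. So $A$ is a singleton $\{u\}$. Any $Y'$ as above has a subset of size $n+1$ meeting $A$ and $B$, and there $u$ has level $l$. Thus its level in $Y'$ is at least $l$. It is exactly $l$, since $d_l(Y'-u)<d_l(Y')$. ∎

Let $w(Y)$ be the word $e_0(Y)\dots e_n(Y)$, with positions numbered from $0$. If $|Y|\ge n+2$ and $v\in Y-e_l(Y)$, say that $e_l(Y)$ *depends on $v$ in $Y$* if its level in $Y-v$ is less than $l$.

**Claim 2.** *Let $Y\subseteq H$ and $|Y|\ge n+2$.*

*(i) Each letter of $w(Y)$ depends on at most one point in $Y$.*

*(ii) If $v=e_m(Y)$, then $w(Y-v)$ is obtained from $w(Y)$ by deleting $v$ and inserting a letter not occurring in $w(Y)$, at a position $\ge m$.*

**Proof of Claim.** Write $e_l=e_l(Y)$. The letter $e_0$ depends on no point. For $l>0$ fix an $l$-splitting $(R_l,\{e_l\},B_l)$ of $Y$, and let $v\in Y-e_l$. If $B_l\ne\{v\}$, then $e_l$ keeps its level in $Y-v$ by Claim 1. If $B_l=\{v\}$, its level drops, since $e_l\notin F_l(R_l)$ by (S2). So $e_l$ depends on $v$ exactly when $B_l=\{v\}$. This proves (i).

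Now let $v=e_m$, and suppose that $e_l$ depends on $v$. As $e_l\in F_l(R_lv)$, condition (S3) gives

$$d_{l-1}(Y-v)<d_{l-1}(Y).$$

Hence $m\le l-1$. If $m<l-1$, the same inequality and (S1) force $B_{l-1}=\{v\}$, so $e_{l-1}$ also depends on $v$.

The letters depending on $v$ therefore form a block $e_{m+1},\dots,e_s$ for some $s\ge m$, where $s=m$ means that the block is empty. The letters $e_l$ with $l<m$ or $l>s$ keep their levels in $Y-v$. Since levels do not repeat, $e_{m+1}$ must drop to level $m$, then $e_{m+2}$ to level $m+1$, and so on. Level $s$ is left for a new letter. ∎

Write $w(H)=a_0\dots a_n$. Only two points of $H$ are missing from this word, and $n+1\ge5$. So there are $i<j<m$ such that $w(H-a_i)$, $w(H-a_j)$ and $w(H-a_m)$ have the same new letter $x$.

**Claim 3.** *The level of $x$ is at most $j$ in both $H-a_i$ and $H-a_j$.*

**Proof of Claim.** Put $b=a_{j+1}$. The letters $x$ and $b$ occur in both $w(H-a_i)$ and $w(H-a_j)$. Apply Claim 2(ii) to remove $a_j$ from the first set and $a_i$ from the second. It shows that in either word, $x$ and $b$ stand in the same order as in $w(H\setminus\{a_i,a_j\})$.

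If $b$ precedes $x$ in both words, then $b$ has position $j$ in both. It then depends on both $a_i$ and $a_j$ in $H$, against Claim 2(i). So in both words $x$ precedes $b$, and $b$ has position $j+1$. ∎

By Claim 2(ii), $x$ is a letter of $w(H-a_m)$ at a position $\ge m>j$. By Claim 3, its level is at most $j$ in both $H\setminus\{a_m,a_i\}$ and $H\setminus\{a_m,a_j\}$. So $x$ depends on both $a_i$ and $a_j$ in $H-a_m$. This contradicts Claim 2(i) and proves Theorem 2. ∎

&nbsp;

We finish by comparing the two theorems with what ZFC proves.

**Corollary 3.** *Assume that ZFC is consistent, and let $n\ge4$.*

*(i) For finite $m$, the relation $(\aleph_n,n,\aleph_0)\to m$ is provable in ZFC if $m\le n+2$, and is independent of ZFC otherwise. In particular, $(\aleph_4,4,\aleph_0)\to7$ is independent of ZFC.*

*(ii) Let $T(n)$ be the largest finite $m$ for which ZFC proves $(\aleph_n,4,\aleph_0)\to m$. Then $T(4)=6$ and $T(n)=2^{2^{\Theta(n)}}$.*

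**Proof.** For $m\le n+2$, use (2). For larger finite $m$, the relation holds under GCH by the theorem of Erdős and Hajnal quoted at the start, and it fails in the model of Theorem 2 with $\tau=\omega$. This proves (i) and gives $T(4)=6$. By (1) and Theorem 1,

$$\frac n4\log_2\frac{16}{15}-O(1)\le\log_2\log_2T(n)\le2n+2\log_2(n+2)+3,$$

which proves the rest of (ii). ∎
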